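\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,enumitem}
\usepackage[margin=1.15in]{geometry}

\def\Ind{\operatorname{Ind}}
\def\ind{\operatorname{ind}}
\def\diag{\operatorname{diag}}
\def\bsl{\backslash}
\def\CC{{\mathbb C}}
\def\GL{\mathrm{GL}}
\def\Hom{\mathrm{Hom}}
\newcommand{\tGL}{\widetilde{\GL}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\Sch}{\mathcal{S}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Distinguished principal series]{Principal series distinguished by
exceptional representations: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Distinguished representations, exceptional representations,
Jacquet modules, Savin's conjecture}

\begin{abstract}
Kaplan determined the irreducible principal series representations of $\GL_n$
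that are distinguished by two Kazhdan--Patterson exceptional representations,
and deduced the remaining half of a conjecture of Savin. We give a short proof
of his theorem, in which both implications are read off from one filtration of
length $n$. The irreducibility hypothesis turns out to be unnecessary.
\end{abstract}

\maketitle

\section{Introduction}\label{section:introduction}
Let $F$ be a non-Archimedean local field with $\operatorname{char}F\ne2$.
Kazhdan and Patterson \cite{KP} attached exceptional representations to the
metaplectic double cover of $\GL_n=\GL_n(F)$. The tensor product of two of them
descends to $\GL_n$. As in \cite{Kap1} (Section~4.1), we call an admissible
representation $\tau$ of $\GL_n$, with contragredient $\tau^{\vee}$,
\emph{distinguished} if
\begin{align}\label{eq:definition}
\Hom_{\GL_n}(\theta\otimes\theta',\tau^{\vee})\ne0
\end{align}
for some exceptional $\theta$ and $\theta'$, normalized as in
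Section~\ref{subsection:exceptional}.

For a character $\eta=\eta_1\otimes\ldots\otimes\eta_n$ of the diagonal torus,
consider the condition
\begin{align}\tag{$\star$}
\text{the multiset $\{\eta_1,\ldots,\eta_n\}$ is stable under
$\chi\mapsto\chi^{-1}$.}
\end{align}
In other words, the multiset is made up of pairs $\{\chi,\chi^{-1}\}$ and of
single characters with trivial square. We prove the following.

\begin{theorem}\label{theorem:main}
The principal series representation of $\GL_n$ induced from $\eta$, whether
irreducible or not, is distinguished if and only if $\eta$ satisfies $(\star)$.
\end{theorem}

This contains the main theorem of Kaplan \cite{Kap1} (Theorem~1), where
$(\star)$ is shown to be necessary in general, and sufficient when the
principal series is irreducible. As he observed, necessity has the following
consequence.

\begin{theorem}\label{theorem:Savin}
An irreducible spherical representation of $\GL_n$ which is distinguished and
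has trivial central character is a lift from split $SO_n$ when $n$ is even, and
from $Sp_{n-1}$ when $n$ is odd.
\end{theorem}

Savin \cite{Savin} conjectured this statement together with its converse, and
proved both for $n=3$. The converse for all $n$ is due to Kable \cite{Kable2}
and is not reproved here. Kable \cite{Kable} also computed the derivatives of
the exceptional representations, and deduced a weak form of the necessity of
$(\star)$, in which paired characters are only shown to be inverse on the
squares of $F^*$.

The proof in \cite{Kap1} divides the Jacquet module of $\theta\otimes\theta'$
into $2^{n-1}$ pieces. These are studied on the mirabolic subgroup, by means of
new functors and a partial Fourier transform. The last coordinate of the torus
is recovered from the center of the cover, which is too small for this purpose
when $n$ is even, so that case requires a passage to $\GL_{n+1}$. Sufficiency
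is proved separately, from a heredity theorem and an explicit model for $n=2$.
Kaplan \cite{Kap2} later treated all irreducible generic representations. That
proof uses the twisted Jacquet modules of $\theta$ along all maximal parabolic
subgroups, a metaplectic Shalika model, and again heredity. For the relation
with the symmetric square $L$-factor see \cite{Kap2} and Yamana \cite{Yamana}.

Our argument runs as follows. Let $U$ be the unipotent radical of type
$(n-1,1)$. We let $U$ act a second time on $(\theta\otimes\theta')_U$, through
the first factor alone. The result is a representation of a linear group, and
two standard facts of Bernstein and Zelevinsky then filter the Jacquet module
in $n$ steps. Schur's lemma and the identity $(a,-a)=1$ for the Hilbert symbol
show that the $i$-th step can contribute to $\eta$ only if $\eta_i\eta_n=1$,
regardless of the parity of $n$. This gives necessity. For sufficiency we take
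the last step with $\eta_i\eta_n=1$, and kill the steps above it by an element
of the group algebra of the torus. No heredity theorem, model or analytic
continuation is needed.

Several ingredients come from the earlier work. The strategy of filtering
$\theta\otimes\theta'$ is that of \cite{Savin,Kable,Kap1}, and like
\cite{Kap1} we start from Kable's computation of the derivatives of $\theta$.
The torus elements $h_i(a)$ below appear in the last claim of \cite{Kap1},
where $a$ has to be a square if $n$ is even. The decomposition of the Jacquet
module of a tensor product according to orbits of characters is used in
\cite{Kap2}, and Lemma~\ref{lemma:sequence} is an analog of Kudla's filtration
\cite{Kudla}. The scalar in Lemma~\ref{lemma:open} can also be obtained from
the formulas involving Weil factors in \cite{GP} (for $n=2$) and \cite{Kap2}.
What we add is a direct route to the filtration, and the observation that it
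yields sufficiency as well.

Section~\ref{section:preliminaries} fixes notation and states the results we
quote. The filtration is constructed in Section~\ref{section:filtrations}, and
the two theorems are deduced in Section~\ref{section:distinguished}.

\section{Preliminaries}\label{section:preliminaries}

\subsection{The groups}\label{subsection:groups}
Let $B_n=T_nN_n$ be the upper triangular Borel subgroup of $\GL_n$ and $Z_n$
the center of $\GL_n$. For $m<n$ we place $\GL_m$ in the upper left corner of
$\GL_n$. The group $\GL_0$ is trivial. Put $\nu=|\det|$. A character $\epsilon$
of $F^*$ is \emph{quadratic} if $\epsilon^2=1$, and $\epsilon\pi$ denotes the
twist of a representation $\pi$ by $\epsilon\circ\det$.

Let $e_i(a)\in T_n$ have $a$ in position $i$ and $1$ elsewhere, and set
\begin{align*}
h_i(a)=e_i(a)e_n(a),\qquad 1\le i\le n,\ a\in F^*.
\end{align*}
In particular $h_n(a)=e_n(a^2)$. For $t\in T_n$, let $t^{(i)}$ be obtained by
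deleting the coordinates in $\{i,n\}$. It lies in $T_{n(i)}$, where $n(i)=n-2$
for $i<n$ and $n(n)=n-1$. For a character $\eta$ of $T_n$ define $\eta^{(i)}$
in the same way.

For $n\ge2$, let $Q=MU$ be the standard parabolic subgroup with
$M=\GL_{n-1}\times\GL_1$. Let $U'<\GL_{n-1}$ be the standard unipotent radical
of type $(n-2,1)$, and define subgroups $S<P<M$ by
\begin{align*}
P&=\{\diag(g,a,b)u:g\in\GL_{n-2},\ a,b\in F^*,\ u\in U'\},\\
S&=\{\diag(g,a,a)u:g\in\GL_{n-2},\ a\in F^*,\ u\in U'\}.
\end{align*}
Then $P$ is a parabolic subgroup of $M$. Fix a nontrivial additive character
$\psi$ of $F$ and view it as the character $u\mapsto\psi(u_{n-1,n})$ of $U$.
Its stabilizer in $M$ is $S$. The modulus characters of $Q$ and $P$ agree on
$S$:
\begin{align}\label{eq:modulus}
\delta_Q(\diag(g,a,a))=\delta_P(\diag(g,a,a))=\nu(g)|a|^{2-n}.
\end{align}

Let $(\ ,\ )$ be the quadratic Hilbert symbol. Let $\tGL_n$ be the double cover
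of \cite{KP} with twisting parameter $0$, equipped with the section $\s$ and
the cocycle $\sigma_n$ of \cite{BLS}. Thus $\s(x)\s(y)=\sigma_n(x,y)\s(xy)$,
the cocycle $\sigma_1$ is trivial, and for blocks of sizes $m$ and $n-m$,
\begin{align}\label{eq:cocycle}
\sigma_n(\diag(x,y),\diag(x',y'))
=\sigma_m(x,x')\,\sigma_{n-m}(y,y')\,(\det x,\det y').
\end{align}
Subgroups of $N_n$ are lifted to the cover by $\s$, which is their canonical
splitting.

\subsection{Jacquet modules}\label{subsection:Jacquet}
All representations are smooth and complex. We write $\ind$ for unnormalized
compact induction and $\Ind$ for normalized parabolic induction. The
unnormalized coinvariants of $W$ under $U$ are denoted $W_U$, and those under
$(U,\psi)$ are denoted $W_{\psi}$. The normalized Jacquet functors are
$j_U(W)=\delta_Q^{-1/2}W_U$, $j_{N_n}$, and so on. They are exact and
transitive. We quote two facts about linear groups.

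\begin{enumerate}[label=(J\arabic*),leftmargin=*]
\item\label{J1} For every representation $W$ of $Q$ there is an exact sequence
of $M$-modules
\begin{align*}
0\rightarrow\ind_S^M(W_{\psi})\rightarrow W\rightarrow W_U\rightarrow0.
\end{align*}
\item\label{J2} Let $\pi$ be a representation of the Levi subgroup
$\GL_{n-2}\times F^*\times F^*$ of $P$. Then $j_{N_{n-1}}(\Ind_P^M\pi)$ has a
filtration $0=V_0\subset\ldots\subset V_{n-1}$ by $T_n$-modules, in which
$V_i/V_{i-1}$ is the space of $j_{N_{n-2}}(\pi)$ with $t\in T_n$ acting as
$(t^{(i)},t_i,t_n)$.
\end{enumerate}

Fact \ref{J1} is the sequence
$0\to\Phi^+\Phi^-\to\mathrm{Id}\to\Psi^+\Psi^-\to0$ of \cite{BZ2}
(Proposition~3.2). A vector $w$ in the kernel of $W\to W_U$ corresponds to the
function sending $m$ to the image of $mw$ in $W_{\psi}$. The sequence is stated
there for the mirabolic subgroup. It extends to $Q$ by this formula, since $Q$
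is the direct product of the mirabolic subgroup and $Z_n$, and $Z_n<S$.

Fact \ref{J2} is the Geometric Lemma (\cite{BZ2} 2.12 and 5.2) for the Bruhat
cells of $P\bsl M=\mathbb{P}^{n-2}(F)$. The module $V_i$ comes from the
functions supported on the open set where one of the first $i$ homogeneous
coordinates is nonzero.

\subsection{Exceptional representations}\label{subsection:exceptional}
Put $T_n^2=\{t^2:t\in T_n\}$. The center of the preimage $\widetilde{T}_n$ of
$T_n$ is the preimage of $T_n^2$ for even $n$, and of $T_n^2Z_n$ for odd $n$.
Take a genuine character $\xi$ of this center with
$\xi(\s(t))=\delta_{B_n}^{1/4}(t)$ for $t\in T_n^2$. It determines an
irreducible representation of $\widetilde{T}_n$, whose normalized induction to
$\tGL_n$ has a unique irreducible quotient (\cite{KP} Section~I.2). These
quotients are the \emph{exceptional representations}. They are the
representations $\theta_{n,1,\gamma}$ of \cite{Kap1}. For $n=1$ they are the
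genuine characters $\s(a)\mapsto\epsilon(a)$ with $\epsilon$ quadratic. For
$n=0$ we take the nontrivial character of $\tGL_0=\{\pm1\}$.

By the definition, $\s(a^2I_n)$ acts trivially on every exceptional
representation. For even $n$ there is only one $\xi$. For odd $n$ the quadratic
twists permute the possible $\xi$ simply transitively. Hence the exceptional
representations of $\tGL_n$ form a single finite orbit under quadratic twists.

Let $\theta$ be exceptional and $n\ge2$. We use the following results of Kable.

\begin{enumerate}[label=(K\arabic*),leftmargin=*]
\item\label{K1} As a $\tGL_{n-1}$-module, $\nu^{-1/4}\theta_U$ is a nonzero
finite direct sum of exceptional representations.
\item\label{K2} For every nontrivial $\psi$, the group $U'$ acts trivially on
$\theta_{\psi}$, and the $\tGL_{n-2}$-module $\nu^{-1/2}\theta_{\psi}$ is
exceptional, hence irreducible.
\end{enumerate}

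Here is how they appear in \cite{Kable}. By Theorem~5.1 there,
$\delta_Q^{-1/4}\theta_U$ is an irreducible summand of the representation
induced from $\theta_{n-1}\boxtimes\theta_1$ on the preimage of
$\{\diag(g,b):\det g,b\in F^{*2}\}$, with $\theta_{n-1}$ and $\theta_1$
exceptional. By Mackey's formula and \eqref{eq:cocycle}, this induced
representation restricts to $\tGL_{n-1}$ as a finite direct sum of quadratic
twists of $\theta_{n-1}$. This gives \ref{K1}.

Theorem~5.3 says that the second derivative $\nu^{-1}(\theta_{\psi})_{U'}$ is
$\nu^{-1/2}$ times an exceptional representation (for $n=2$ see also
\cite{GP}). Theorem~5.4 says that the higher derivatives vanish, which means
$\theta_{\psi}=(\theta_{\psi})_{U'}$. This gives \ref{K2}.

\begin{remark}
Kable's Theorem~5.4 requires that exceptional representations have no Whittaker
model for $n\ge3$. This is proved in \cite{KP} for odd residual characteristic
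and in \cite{FKS} (Lemma~6) for $n=3$. The remaining case is a standing
hypothesis in \cite{Kap1}. It has since been proved in \cite{Kap2} and
\cite{Yamana}, so Theorems~\ref{theorem:main} and~\ref{theorem:Savin} are
unconditional.
\end{remark}

To treat all pairs $\theta,\theta'$ at once, let $\Theta_n$ be the direct sum
of the distinct exceptional representations of $\tGL_n$, and put
\begin{align*}
\Pi_n=\Theta_n\otimes\Theta_n,\qquad J_n=j_{N_n}(\Pi_n).
\end{align*}
These are representations of $\GL_n$ and $T_n$. We have
$\epsilon\Theta_n\cong\Theta_n$ for all quadratic $\epsilon$. Twisting commutes
with taking coinvariants, and is transitive on exceptional representations.
Hence \ref{K1} and \ref{K2} give
\begin{align}\label{eq:derivatives}
(\Theta_n)_U|_{\tGL_{n-1}}\cong\nu^{1/4}\Theta_{n-1}^{\oplus r},\qquad
(\Theta_n)_{\psi^{\pm1}}|_{\tGL_{n-2}}\cong\nu^{1/2}\Theta_{n-2}
\end{align}
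for some $r\ge1$. The second formula has multiplicity one because $\Theta_n$
and $\Theta_{n-2}$ have the same length.

\section{Filtrations of Jacquet modules of $\Pi_n$}\label{section:filtrations}
In this section $n\ge2$ and $\Theta=\Theta_n$.

\subsection{$M$-filtration of $j_U(\Pi_n)$}
The group $M$ has two orbits on the characters of $U$. We compute their
contributions and then glue them.

\begin{lemma}\label{lemma:open}
As $S$-modules,
$\Theta_{\psi}\otimes\Theta_{\psi^{-1}}\cong\delta_P\,\Pi_{n-2}$, where
$\diag(g,a,a)u$ acts on $\Pi_{n-2}$ through $g$.
\end{lemma}
\begin{proof}[Proof of Lemma~\ref{lemma:open}]
By \ref{K2}, \eqref{eq:derivatives} and \eqref{eq:modulus}, the two sides are
isomorphic as modules of $\GL_{n-2}U'$. It remains to show that
$z=\diag(I_{n-2},a,a)$ acts by $|a|^{2-n}$ on
$\theta_{\psi}\otimes\theta'_{\psi^{-1}}$, for all exceptional $\theta$ and
$\theta'$. Since $\theta'$ is a quadratic twist of $\theta$ and $\det z$ is a
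square, we may take $\theta'=\theta$.

By \eqref{eq:cocycle}, $\s(z)$ commutes with $\tGL_{n-2}$. By \ref{K2} and
Schur's lemma it acts on $\theta_{\psi}$ by a scalar $c$. Now
$\s(a^2I_n)=\s(a^2I_{n-2})\s(z^2)$ acts trivially, while $\s(a^2I_{n-2})$ acts
on $\theta_{\psi}$ by $|a|^{n-2}$, again by \ref{K2}. Since
$\s(z)^2=(a,a)\s(z^2)$, we find
\begin{align*}
c^2=(a,a)|a|^{2-n}.
\end{align*}
Conjugation by $d=\s(e_n(-1))$ inverts $U$, so $d$ induces a linear isomorphism
$\theta_{\psi}\to\theta_{\psi^{-1}}$. By \eqref{eq:cocycle},
$\s(z)d=(a,-1)d\,\s(z)$. Hence $\s(z)$ acts on $\theta_{\psi^{-1}}$ by
$(a,-1)c$, and $z$ acts on the tensor product by
\begin{equation*}
(a,-1)c^2=(a,-a)|a|^{2-n}=|a|^{2-n}.\qedhere
\end{equation*}
\end{proof}

\begin{lemma}\label{lemma:closed}
Let $C$ be the $M$-module $\delta_Q^{-1/2}(\Theta_U\otimes\Theta_U)$. Then
$C|_{\GL_{n-1}}\cong\Pi_{n-1}^{\oplus r^2}$. Moreover
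$C\cong\bigoplus_{\epsilon}C_1\boxtimes\epsilon$ for some representation $C_1$
of $\GL_{n-1}$, where $\epsilon$ runs over all quadratic characters.
\end{lemma}
\begin{proof}[Proof of Lemma~\ref{lemma:closed}]
We have $\delta_Q(\diag(g,b))=\nu(g)|b|^{1-n}$, so the first assertion follows
from \eqref{eq:derivatives}. On $\Theta_U$ the element $\s(a^2I_n)$ acts
trivially and $\s(a^2I_{n-1})$ acts by $|a|^{(n-1)/2}$. Thus $\s(e_n(a^2))$
acts by $|a|^{(1-n)/2}$, and $e_n(a^2)$ acts trivially on $C$. As $F^*/F^{*2}$
is finite, $C=\bigoplus_{\epsilon}C_{\epsilon}\boxtimes\epsilon$ for some
representations $C_{\epsilon}$ of $\GL_{n-1}$.

Fix $\epsilon$ and write $\epsilon=(y,\cdot)$ with $y\in F^*$. Let $m$ be an
element of the cover above $\diag(g,b)\in M$. An isomorphism
$\Theta\cong\epsilon\Theta$ induces a linear automorphism $\iota$ of $\Theta_U$
with $\iota m=\epsilon(b\det g)m\iota$. By \eqref{eq:cocycle}, the operator
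$\kappa=\s(e_n(y))$ satisfies $\kappa m=\epsilon(\det g)m\kappa$. Therefore
$\iota\kappa m=\epsilon(b)m\iota\kappa$, and $\iota\kappa\otimes1$ restricts to
a $\GL_{n-1}$-isomorphism $C_1\to C_{\epsilon}$.
\end{proof}

Let $\Sch(F^*)$ be the space of locally constant compactly supported functions
on $F^*$. We let $(a,b)\in F^*\times F^*$ act on it by sending $f(x)$ to
$f(xa/b)$.

\begin{lemma}\label{lemma:sequence}
There is an exact sequence of $M$-modules
\begin{align*}
0\rightarrow\Ind_P^M(\Pi_{n-2}\boxtimes\Sch(F^*))\rightarrow
j_U(\Pi_n)\rightarrow C\rightarrow0.
\end{align*}
\end{lemma}
\begin{proof}[Proof of Lemma~\ref{lemma:sequence}]
Let $W=(\Theta\otimes\Theta)_U$. Since $U$ is abelian, the formula
\begin{align*}
u*(v\otimes v')=uv\otimes v'
\end{align*}
defines a new action of $U$ on $W$. Together with the given action of $M$ it
makes $W$ a representation of $Q$. Taking coinvariants of $W$ for a character
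$\phi$ of the new action amounts to taking coinvariants of
$\Theta\otimes\Theta$ under $U\times U$, for the character which is $\phi$ on
$U\times1$ and trivial on the diagonal. This character is
$\phi\boxtimes\phi^{-1}$. Hence \ref{J1} reads
\begin{align*}
0\rightarrow\ind_S^M(\Theta_{\psi}\otimes\Theta_{\psi^{-1}})\rightarrow
W\rightarrow\Theta_U\otimes\Theta_U\rightarrow0.
\end{align*}
Twist by $\delta_Q^{-1/2}$. By Lemma~\ref{lemma:open} and \eqref{eq:modulus},
the first term becomes $\ind_S^M(\delta_P^{1/2}\Pi_{n-2})$. The inducing
representation extends to $P$, and $\diag(g,a,b)u\mapsto a/b$ identifies
$S\bsl P$ with $F^*$. Thus
\begin{align*}
\ind_S^P(\delta_P^{1/2}\Pi_{n-2})\cong
\delta_P^{1/2}(\Pi_{n-2}\boxtimes\Sch(F^*)),
\end{align*}
and induction in stages completes the proof.
\end{proof}

\subsection{$T_n$-filtration of $J_n$}
We say that a character $\eta$ of a torus $T$ \emph{occurs} in a $T$-module $V$
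if $\Hom_T(V,\eta)\ne0$.

\begin{proposition}\label{proposition:filtration}
There is a filtration $0=V_0\subset V_1\subset\ldots\subset V_n=J_n$ by
$T_n$-modules with the following properties, for each $1\le i\le n$.
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=*]
\item\label{a} The elements $h_i(a)$, $a\in F^*$, act trivially on
$V_i/V_{i-1}$.
\item\label{b} A character $\eta$ occurs in $V_i/V_{i-1}$ if and only if
$\eta_i\eta_n=1$ and $\eta^{(i)}$ occurs in $J_{n(i)}$.
\end{enumerate}
\end{proposition}
\begin{proof}[Proof of Proposition~\ref{proposition:filtration}]
Apply $j_{N_{n-1}}$ to the sequence of Lemma~\ref{lemma:sequence}. The middle
term becomes $J_n$. Let $V_0\subset\ldots\subset V_{n-1}$ be the filtration
\ref{J2} of the first term.

For $i<n$ we have $V_i/V_{i-1}=J_{n-2}\otimes\Sch(F^*)$, where $t$ acts by
$t^{(i)}$ on the first factor and by translation by $t_i/t_n$ on the second.
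This proves \ref{a}. If $\lambda$ is a nonzero $\eta$-equivariant functional on
this space, then $\eta_i\eta_n=1$ by \ref{a}. For a suitable $f$, the
functional $\lambda(\cdot\otimes f)$ on $J_{n-2}$ is nonzero, and it is
$\eta^{(i)}$-equivariant. Conversely, suppose $\eta_i\eta_n=1$ and let
$\lambda_0$ be a nonzero $\eta^{(i)}$-equivariant functional on $J_{n-2}$. Then
\begin{align*}
v\otimes f\mapsto\lambda_0(v)\int_{F^*}f(x)\eta_i(x)^{-1}\,d^*x
\end{align*}
is nonzero and $\eta$-equivariant.

For $i=n$, Lemma~\ref{lemma:closed} gives
\begin{align*}
V_n/V_{n-1}=j_{N_{n-1}}(C)\cong
\bigoplus_{\epsilon}j_{N_{n-1}}(C_1)\boxtimes\epsilon.
\end{align*}
So \ref{a} holds, and $\eta$ occurs exactly when $\eta_n^2=1$ and $\eta^{(n)}$
occurs in $j_{N_{n-1}}(C_1)$. The same characters occur in $j_{N_{n-1}}(C_1)$
and in $J_{n-1}$, because $C|_{\GL_{n-1}}$ is a nonzero finite multiple of both
$C_1$ and $\Pi_{n-1}$.
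\end{proof}

\section{Distinguished representations}\label{section:distinguished}

\subsection{Combinatorial characterization}
\begin{proof}[Proof of Theorem~\ref{theorem:main}]
Let $\tau=\Ind_{B_n}^{\GL_n}(\eta)$. It is distinguished exactly when the space
\begin{align*}
\Hom_{\GL_n}(\Pi_n,\tau^{\vee})=\Hom_{T_n}(J_n,\eta^{-1})
\end{align*}
is nonzero, the equality being Frobenius reciprocity. Condition $(\star)$ is
the same for $\eta$ and $\eta^{-1}$. We must therefore show that $\eta$ occurs
in $J_n$ if and only if it satisfies $(\star)$.

We use induction on $n$. The cases $n=0,1$ hold because $J_0=\CC$, and $J_1$ is
a direct sum of quadratic characters in which each of them appears. Let $n\ge2$
and take the filtration of Proposition~\ref{proposition:filtration}. Whenever
$\eta_i\eta_n=1$, the multiset deleted in passing from $\eta$ to $\eta^{(i)}$
is stable under inversion, so $\eta^{(i)}$ satisfies $(\star)$ if and only if
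$\eta$ does. By \ref{b} and the induction hypothesis,
\begin{align}\label{eq:step}
\eta\text{ occurs in }V_i/V_{i-1}\iff
\eta_i\eta_n=1\text{ and $\eta$ satisfies $(\star)$}.
\end{align}

If $\eta$ occurs in $J_n$, it occurs in some $V_i/V_{i-1}$, and $(\star)$
follows.

Conversely, assume $(\star)$. Then $\eta_i\eta_n=1$ for some $1\le i\le n$, and
we take the largest such $i$. By \eqref{eq:step} there is a nonzero
$\lambda\in\Hom_{T_n}(V_i,\eta)$. For each $l>i$ we have $\eta_l\eta_n\ne1$, so
we can choose $a_l\in F^*$ with $\eta(h_l(a_l))\ne1$. Consider the operator
\begin{align*}
D=\prod_{l=i+1}^{n}(h_l(a_l)-1)
\end{align*}
on $J_n$, which is the identity if $i=n$. It commutes with $T_n$. By \ref{a},
the factor with index $l$ maps $V_l$ into $V_{l-1}$, so $D(J_n)\subset V_i$.
Hence $\lambda\circ D\in\Hom_{T_n}(J_n,\eta)$. Its restriction to $V_i$ is
\begin{align*}
\prod_{l=i+1}^{n}\bigl(\eta(h_l(a_l))-1\bigr)\cdot\lambda\ne0.
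\end{align*}
Thus $\eta$ occurs in $J_n$.
\end{proof}

\begin{remark}
The theorem also settles \eqref{eq:definition} for a prescribed pair
$\theta,\theta'$. For even $n$ there is only one pair. For odd $n$ the
representations $\theta\otimes\theta'$ are quadratic twists of one another, so
each is determined by its central character. In that case \eqref{eq:definition}
holds if and only if $\eta$ satisfies $(\star)$ and this central character is
$(\eta_1\cdots\eta_n)^{-1}$. Twisting $\theta$ and $\theta'$ by arbitrary
characters $\chi$ and $\chi'$ of $F^*$ only replaces $\tau$ by
$\chi\chi'\tau$.
\end{remark}

\subsection{Spherical representations}
The following deduction is the one given in \cite{Kap1}.

\begin{proof}[Proof of Theorem~\ref{theorem:Savin}]
Write the given representation $\tau$ as a quotient of
$\Ind_{B_n}^{\GL_n}(\eta)$ with $\eta$ unramified. Then $\tau^{\vee}$ embeds in
the contragredient of this principal series, so the principal series is
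distinguished. By Theorem~\ref{theorem:main}, the multiset of eigenvalues of
the Satake parameter of $\tau$ is stable under inversion. Their product is $1$,
so $-1$ has even multiplicity. The parameter is therefore conjugate to an
element of $SO_n(\CC)$. This is the dual group of split $SO_n$ for even $n$,
and of $Sp_{n-1}$ for odd $n$.
\end{proof}

\end{document}
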